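\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantized hydrodynamics at second order and the two-phonon dynamic structure factor of a trapped Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry the quantized hydrodynamic theory of a trapped Bose gas at $T=0$ to second order and obtain the two-phonon part of $S({\bf q},\omega)$ for an arbitrary harmonic trap. The earlier expression of Wu and Griffin diverges at the condensate surface and does not vanish at $q=0$. The complete amplitude is the Fourier transform of a polynomial inside the condensate plus a layer on its surface. It is finite and vanishes as $q^2$. Summing over all pairs of modes, we show that the weight below a large frequency $\omega$ grows as $\omega^2$, with a coefficient given by an explicit surface integral. In an isotropic trap this weight is $1.51\times10^{-3}(qa_{HO})^4(\omega/\omega_0)^2$, independent of the atom number and the scattering length. Finally, we prove, with an error bound, that the amplitude is the Thomas-Fermi limit of the one obtained from the full Bogoliubov equations.
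\end{abstract}
\maketitle

\section{INTRODUCTION}

Bragg scattering gives direct access to the dynamic structure factor $S({\bf q},\omega)$ of a trapped condensate \cite{Bragg}. For a large condensate, the low-lying excitations obey the Thomas-Fermi (TF) hydrodynamic equations solved by Stringari \cite{Stringari}. Wu and Griffin \cite{WG} quantized these equations and wrote $S({\bf q},\omega)$ as a sum of one-phonon lines. That part of the spectrum has since been studied from the discrete regime \cite{FR} to the local-density and impulse regimes \cite{Zambelli}.

Much less is known about the next contribution, the creation of two phonons. Reference~\cite{WG} estimated it from the fluctuations of the non-condensate density, but the resulting integral diverges at the surface. The estimate also omits the process in which one virtual phonon splits into two. In a uniform fluid, the complete multiphonon weight is known to be of order $q^4$ \cite{MPN,uniform}. This result cannot be averaged over the trap, since the average diverges (Sec.~IV). Reference~\cite{BB} included the trap only as a momentum spread in a uniform-gas calculation. Nonlinear couplings in a trap have been found for the lowest shape oscillations \cite{DMP,Hech} and for sound in a cylinder \cite{KM}. A divergent surface term also appears in Ref.~\cite{Hech}, where it is dropped. We know of no earlier complete expression for the two-phonon spectrum in a trap.

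In the present paper we give such an expression, for any pair of nonresonant modes in any harmonic trap (Secs.~II and III). We then find the high-frequency law obeyed by the sum over all pairs (Sec.~IV). The surface plays an essential role in both results, and the TF approximation fails there. We therefore prove in Sec.~V that the amplitude survives when the true boundary layer is kept.

Our starting point is the usual perturbation expansion about the Bogoliubov theory, in powers of $N^{-1/2}$ at fixed $\mu/\hbar\omega_0$. We do not estimate its remainder for the $N$-body Schr\"odinger equation. The TF limit is taken next and the high-frequency limit last, and both of these steps are proved.

\section{Quantized Hydrodynamic Theory at Second Order}

Let the trap frequencies be $\lambda_a\omega_0$ ($a=1,2,3$), and write the chemical potential as $\mu=\frac12m\omega_0^2R^2$. We measure lengths in units of $R$, times in units of $1/\omega_0$, and densities in units of $2\mu/g_0$, where $g_0$ is the contact coupling. The Gross-Pitaevskii (GP) equation becomes
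\begin{equation}
i\epsilon\,\partial_t\Phi=\Big[-\frac{\epsilon^2}{2}\nabla^2-h+|\Phi|^2\Big]\Phi,\qquad
h=\frac12-V,\quad V=\frac12\sum_a\lambda_a^2x_a^2 ,
\label{GP}
\end{equation}
with $\epsilon=\hbar\omega_0/2\mu=(a_{HO}/R)^2$ and $a_{HO}=(\hbar/m\omega_0)^{1/2}$. The TF condensate fills the ellipsoid $D=\{h>0\}$. On its surface we put $F=|\nabla h|$, and we write $h_\pm=\max(\pm h,0)$.

Set $\Phi=\sqrt\rho\,e^{i\phi/\epsilon}$ and ${\cal N}=2\mu R^3/g_0$, so that $N={\cal N}\int\rho$. The commutator is $[\hat\rho({\bf x}),\hat\phi({\bf x}')]=i\kappa\,\delta({\bf x}-{\bf x}')$, with $\kappa=\epsilon/{\cal N}$. We work at fixed $N$ and expand in $\kappa^{1/2}$.

Let $\rho_0$ be the GP ground-state density, put $\rho=\rho_0(1+s)$, and define
\begin{equation}
A=-\rho_0^{-1}\nabla\cdot\rho_0\nabla,\qquad K=\rho_0+\frac{\epsilon^2}{4}A,\qquad L_\epsilon=KA .
\end{equation}
Linearizing (\ref{GP}) gives $\dot s=A\phi$ and $\dot\phi=-Ks$. The real normal modes satisfy
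\begin{equation}
A\psi^\epsilon_j=(\omega^\epsilon_j)^2s_j,\qquad Ks_j=\psi^\epsilon_j,\qquad
\int\rho_0\,s_i\psi^\epsilon_j=\delta_{ij}.
\label{Bog}
\end{equation}
These are the Bogoliubov equations, whose two amplitudes are proportional to $\sqrt{\rho_0}\,(\psi_j^\epsilon\pm\frac12\epsilon\omega_j^\epsilon s_j)$. To lowest order,
\begin{equation}
\hat s=\sum_j\sqrt{\frac{\kappa\omega^\epsilon_j}{2}}\,s_j(\hat\alpha_j+\hat\alpha_j^\dagger),\qquad
\hat\phi=-i\sum_j\sqrt{\frac{\kappa}{2\omega^\epsilon_j}}\,\psi^\epsilon_j(\hat\alpha_j-\hat\alpha_j^\dagger).
\label{expand}
\end{equation}

To go further we use the device of Lighthill \cite{Lighthill}, and treat the nonlinear stress as a source for the linear waves. The continuity and momentum equations combine into
\begin{equation}
\ddot\rho=\partial_a\partial_b\Pi_{ab}+\nabla\cdot(\rho\nabla V),\qquad
\Pi=\rho\nabla\phi\nabla\phi+\frac{\rho^2}{2}I-\frac{\epsilon^2}{4}\rho\,\nabla\nabla\ln\rho ,
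\end{equation}
where $I$ is the unit tensor. For a function $u$, let $X_u=\int u\,(\rho-\rho_0)$. Expansion to second order gives
\begin{equation}
\ddot X_u+X_{L_\epsilon u}=\int\Big[\rho_0\nabla\phi\nabla\phi+\frac12\rho_0^2s^2I+\frac{\epsilon^2}{4}\rho_0\nabla s\nabla s\Big]:\nabla\nabla u .
\label{source}
\end{equation}
As an operator equation, (\ref{source}) holds up to terms of order $\kappa^{3/2}$ and a c-number that depends on the ordering.

We take its matrix element between the ground state and the eigenstate $|ij\rangle$ that reduces to $\hat\alpha_i^\dagger\hat\alpha_j^\dagger|0\rangle$. The time derivatives give $-(\Omega^\epsilon)^2$, with $\Omega^\epsilon=\omega_i^\epsilon+\omega_j^\epsilon$. On the right we may use (\ref{expand}). For a probe $\sum_{\rm atoms}f({\bf x})$, we choose $u$ to solve $[L_\epsilon-(\Omega^\epsilon)^2]u=f$ and obtain
\begin{gather}
\langle0|\sum f|ij\rangle=\frac\epsilon2\sqrt{\omega_i^\epsilon\omega_j^\epsilon}\;\Gamma^\epsilon_{ij},\qquad
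\Gamma^\epsilon_{ij}=\int T^\epsilon_{ij}:\nabla\nabla\,[L_\epsilon-(\Omega^\epsilon)^2]^{-1}f,
\label{Geps}\\
T^\epsilon_{ij}=\rho_0^2s_is_jI-\frac{2\rho_0}{\omega_i^\epsilon\omega_j^\epsilon}\nabla\psi_i^\epsilon\odot\nabla\psi_j^\epsilon+\frac{\epsilon^2}{2}\rho_0\nabla s_i\odot\nabla s_j .
\label{Teps}
\end{gather}
Here ${\bf a}\odot{\bf b}=\frac12({\bf ab}+{\bf ba})$. Equation~(\ref{Geps}) contains both direct pair creation and the splitting of a virtual phonon. Constants in $f$ and $u$ play no role, because $X_1=0$.

In the hydrodynamic theory, $L_\epsilon$ is replaced by Stringari's operator
\begin{equation}
L=-\nabla\cdot h\nabla,\qquad L\psi_j=\omega_j^2\psi_j,\qquad\int_D\psi_i\psi_j=\delta_{ij},
\end{equation}
with quadratic form ${\cal E}(g)=\int_Dh|\nabla g|^2$. No boundary condition is needed, since $h$ vanishes on $\partial D$. With $\Omega=\omega_i+\omega_j$, the amplitude becomes
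\begin{equation}
\Gamma_{ij}=\int_DT_{ij}:\nabla\nabla\,(L-\Omega^2)^{-1}f,\qquad
T_{ij}=\psi_i\psi_jI-\frac{2h}{\omega_i\omega_j}\nabla\psi_i\odot\nabla\psi_j .
\label{G}
\end{equation}
This replacement is justified in Sec.~V.

We shall need a few properties of $L$. It is symmetric and does not raise the degree of a polynomial. Hence it has a complete set of polynomial modes $\psi_j$, each of some degree $d_j$ and orthogonal to all polynomials of lower degree. In the isotropic trap ($\lambda_a=1$),
\begin{equation}
\omega_{n\ell}^2=(2n+1)(n+\ell+1)-1\geq2n+\ell=d_{n\ell}
\label{spec}
\end{equation}
\cite{Stringari}. Comparing quadratic forms in the coordinates $\lambda_ax_a$ gives $\omega_j^2\geq\lambda_{\min}^2d_j$ for every trap. By Markov's inequality for polynomials, each derivative of $\psi_j$ is then bounded on $D$ by a power of $\omega_j$. For smooth $f$, the coefficients $f_j=\int_Df\psi_j$ decrease faster than any power of $\omega_j$, because $L^kf$ is square integrable for all $k$. Thus $(L-\Omega^2)^{-1}f$ is smooth up to the surface, and (\ref{G}) is finite.

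We call the pair \emph{nonresonant} if $\Omega$ differs from every $\omega_k$. It is enough to require this for the modes $k$ whose symmetry occurs in $\psi_i\psi_j$, since only these components of $f$ contribute. In the isotropic trap they have $\ell_k\leq\ell_i+\ell_j$, with $\ell_i+\ell_j-\ell_k$ even.

\section{Two-Phonon Dynamic Structure Factor}

Taking $f=e^{i{\bf q}\cdot{\bf x}}$, the one- and two-phonon parts of the dynamic structure factor are
\begin{equation}
S_1=\frac{{\cal N}\epsilon}{2}\sum_j\omega_j|f_j|^2\delta(\omega-\omega_j),\qquad
S_2=\frac{\epsilon^2}{8}\sum_{i,j}\omega_i\omega_j|\Gamma_{ij}|^2\delta(\omega-\omega_i-\omega_j).
\label{S}
\end{equation}
The sums exclude the constant mode, and the second runs over ordered pairs. The expression for $S_1$ is that of Ref.~\cite{WG}.

The infinite sum over virtual phonons in (\ref{G}) can be done exactly. Let $P_{ij}$ be the polynomial, of degree at most $d_i+d_j-2$, that solves the finite linear system
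\begin{equation}
(L-\Omega^2)P_{ij}=\partial_a\partial_b(T_{ij})_{ab}.
\label{P}
\end{equation}
\emph{For every nonresonant pair in every harmonic trap,}
\begin{equation}
\Gamma_{ij}=\int_Df\,P_{ij}+\oint_{\partial D}\frac{f\,\psi_i\psi_j}{F}\,dS .
\label{closed}
\end{equation}

To prove this, put $\boldsymbol\xi_j=\nabla\psi_j/\omega_j^2$, so that $\psi_j=-\nabla\cdot(h\boldsymbol\xi_j)$. Since the $\boldsymbol\xi_j$ are gradients,
\begin{equation}
\nabla\cdot T_{ij}=\Omega\,(\omega_j\psi_i\boldsymbol\xi_j+\omega_i\psi_j\boldsymbol\xi_i)-\omega_i\omega_j\,h\nabla(\boldsymbol\xi_i\cdot\boldsymbol\xi_j).
\label{divT}
\end{equation}
On the surface, with outward normal $\boldsymbol\nu$, we have $\psi_j=F\boldsymbol\nu\cdot\boldsymbol\xi_j$ and $Lu=F\partial_\nu u$. It follows that $T_{ij}=\psi_i\psi_jI$ and $\boldsymbol\nu\cdot(\nabla\cdot T_{ij})=\Omega^2\psi_i\psi_j/F$ there. Two integrations by parts now give
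\begin{equation}
\int_DT_{ij}:\nabla\nabla u=\int_Du\,\partial_a\partial_b(T_{ij})_{ab}+\oint\frac{\psi_i\psi_j}{F}(L-\Omega^2)u\,dS .
\end{equation}
Using (\ref{P}), the symmetry of $L$, and $(L-\Omega^2)u=f$, we obtain (\ref{closed}).

The second term in (\ref{closed}) is the mass carried by the displaced surface. For a plane wave, both terms are finite combinations of spherical Bessel functions of $(\sum_aq_a^2/\lambda_a^2)^{1/2}$. Since $L$ preserves the space of affine functions, (\ref{G}) vanishes for affine $f$. Hence $\Gamma_{ij}=O(q^2)$, as number conservation and Kohn's theorem require.

For comparison, the formula of Ref.~\cite{WG} amounts to replacing $\Gamma_{ij}$ by
\begin{equation}
\int_Df\,\psi_i\psi_j\Big[\frac{2h}{\epsilon^2\omega_i\omega_j}-\frac1{2h}\Big].
\label{old}
\end{equation}
The second term diverges logarithmically. The first is of order $\epsilon^{-2}$ and is nonzero at $q=0$. We see that it is cancelled by the omitted process. That term alone overestimates the weight by a factor of order $(\mu/\hbar\omega_0)^4$.

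As examples we take the two lowest lines of equal phonons in the isotropic trap. For surface modes, $\psi=\sqrt{2\ell+3}\,r^\ell Y_{\ell m}$, the right side of (\ref{P}) reduces by (\ref{divT}) to $(L+\Omega^2)\nabla^2(\psi_i\psi_j)/2\omega_i\omega_j$.

For two dipole modes, $\psi_a=(15/4\pi)^{1/2}x_a$, we find $P_{ab}=-(15/4\pi)\delta_{ab}$. The transition density in (\ref{closed}) is then $(15/4\pi)\,\partial_a\partial_bh_+$. This is the second-order term of a rigid displacement of the cloud, which checks both terms of (\ref{closed}). The line at $\omega=2$ has weight $\frac{225}{8}\epsilon^2j_2(q)^2$.

For two quadrupole modes, $\psi_i\psi_j$ has components $r^4Y_{JM}$ with $J=0,2,4$. The corresponding solutions of (\ref{P}) are $(10-\frac{65}{3}r^2)Y_{00}$, $-\frac{35}{6}r^2Y_{2M}$ and $0$. In the sum over orientations, these channels carry the factors $(2J+1)\left(\begin{smallmatrix}2&2&J\\0&0&0\end{smallmatrix}\right)^2=\frac15,\frac27,\frac{18}{35}$. The line at $\omega=2\sqrt2$ therefore has weight
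\begin{equation}
\frac{35}{4}\epsilon^2\Big[7\Big(j_2-\frac{26j_3}{3q}\Big)^2+10\Big(j_2-\frac{35j_3}{6q}\Big)^2+18j_4^2\Big],\qquad j_\ell\equiv j_\ell(q).
\end{equation}

The probe $f=r^2$, which describes a modulation of the isotropic trap, can be treated for all pairs at once. Here $Lf=5f-3$ and $\int_D{\rm tr}\,T_{ij}=\delta_{ij}$, so that
\begin{equation}
S_2=\frac{\epsilon^2}{2}\sum_j\frac{\omega_j^2}{(4\omega_j^2-5)^2}\,\delta(\omega-2\omega_j).
\label{mono}
\end{equation}

\section{High-Frequency Weight and Surface Modes}

We next consider $W(\omega)=\int_0^\omega S_2\,d\omega'$ at large $\omega$, for a fixed smooth probe $f$. A pair that is resonant with a mode $k$ mixes with that one-phonon line. We therefore fix any resolution $\gamma>0$ and omit from the resolvent in (\ref{G}) the modes with $|\omega_k-\Omega|<\gamma$. For a polynomial probe, this affects only finitely many pairs.

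At each point of the surface, choose axis 3 along the normal. Let $f_{ab}$ be the second derivatives of $f$, and let a bar denote the average over the direction of axis 1 in the tangent plane. \emph{For every harmonic trap and every $\gamma>0$,}
\begin{gather}
W(\omega)=\epsilon^2\omega^2\,[{\cal C}+o(1)]\qquad(\omega\to\infty),
\label{law}\\
{\cal C}=\frac1{1024\pi}\oint\frac{dS}{F^2}\;\overline{\Big[\frac{\pi^2}{8}|f_{22}|^2+2b\big(|f_{11}-f_{33}|^2+4|f_{13}|^2\big)\Big]},
\label{C}\\
b=\sum_{m=1}^\infty\frac{m^2\big(\sqrt{2m+1}-\sqrt{2m-1}\big)^6}{\sqrt{4m^2-1}}\simeq0.131 .
\end{gather}
The proof has four steps. From here on, $c$ and $C$ denote positive constants.

\emph{Heat kernel.} For $0<r\leq\frac12$, let $g_r({\bf x})$ be the average of $g((1-r){\bf x}+r{\bf y})$ over ${\bf y}\in\frac12D$. By concavity, $h\geq3\tau/8$ at the point $(1-\tau){\bf x}+\tau{\bf y}$. Integrating $\nabla g$ along this segment gives
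\begin{equation}
\|g-g_r\|_{L^2(D)}\leq C\int_0^r\frac{d\tau}{\sqrt\tau}\,{\cal E}(g)^{1/2}\leq C\sqrt r\,{\cal E}(g)^{1/2}.
\label{avg}
\end{equation}
The map $g\mapsto g_r$ has a kernel bounded by $Cr^{-3}$ and is uniformly bounded on $L^1$. Thus $\|g\|_{L^2}^2\leq Cr{\cal E}(g)+Cr^{-3}\|g\|_{L^1}^2$. This Nash inequality implies that the kernel $G_t$ of $e^{-tL}$ is at most $Ct^{-3}$ for $t\leq1$ \cite{BGL}.

Where $h({\bf x})\geq t$, the coefficient $h$ is comparable to $h({\bf x})$ on a ball of radius $c\sqrt{th({\bf x})}$. The interior estimate for the heat equation then gives $G_t({\bf x},{\bf x})\leq C(th)^{-3/2}$. Together,
\begin{equation}
G_t({\bf x},{\bf x})\leq Ct^{-3/2}(t+h)^{-3/2}.
\label{heat}
\end{equation}
Integrating over $D$, we see that at most $C\omega^4$ modes lie below $\omega\geq1$.

\emph{Reduction to a bounded operator.} Let ${\cal R}=\sqrt h\,\nabla L^{-1/2}$, which is an isometry on functions of zero mean. We set it to zero on constants. Then $\int_DT_{ij}:\nabla\nabla f$ is the matrix element $M_{ij}[f]$ of
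\begin{equation}
M[f]=\nabla^2f-2{\cal R}^\dagger(\nabla\nabla f){\cal R}.
\end{equation}
This operator is bounded by $C\sup|\nabla\nabla f|$. With the bound on the number of modes,
\begin{equation}
\sum_{\Omega\leq\omega}|M_{ij}[f]|^2\leq C\omega^4\sup|\nabla\nabla f|^2 .
\label{HS}
\end{equation}

Write the resolvent in (\ref{G}), acting on $f$, as $-\Omega^{-2}(f+\sum_ke_k\psi_k)$. The coefficient $e_k$ equals $f_k\omega_k^2/(\Omega^2-\omega_k^2)$, or $-f_k$ if the mode is omitted. Treating $\omega_k\leq\Omega/2$ and $\omega_k>\Omega/2$ separately gives $|e_k|\leq C_\gamma\Omega^{-2}\omega_k^3|f_k|$. By (\ref{HS}), the sum of $\omega_i\omega_j\Omega^{-8}|M_{ij}[\psi_k]|^2$ over all pairs is at most $C\sup|\nabla\nabla\psi_k|^2$. Since the $f_k$ decrease rapidly, the triangle inequality shows that the $e_k$ change $\sqrt W/\epsilon$ by a bounded amount. It remains to study
\begin{equation}
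W_0(\omega)=\frac{\epsilon^2}{8}\sum_{\Omega\leq\omega}\frac{\omega_i\omega_j}{\Omega^4}|M_{ij}[f]|^2 .
\label{W0}
\end{equation}

\emph{Passage to a half-space.} Consider the positive measure $m_t$ that puts mass $t^2|M_{ij}|^2$ at the point $(t\omega_i^2,t\omega_j^2)$. Its Laplace transform at $(2\alpha,2\beta)$ is
\begin{equation}
t^2\int_Dd{\bf x}\,\big\|e^{-\alpha tL}M\,G_{\beta t}(\cdot,{\bf x})\big\|_{L^2}^2 .
\label{Lap}
\end{equation}
Near the surface write ${\bf x}={\bf y}-tz\boldsymbol\nu$, with ${\bf y}\in\partial D$. By (\ref{heat}), the integrand with respect to $dS\,dz$ is at most $C(1+z)^{-3/2}$. Points at a fixed distance from the surface contribute $O(t^{1/2})$. We may thus let $t\to0$ at fixed ${\bf y}$ and $z$.

Magnify lengths about ${\bf y}$ by $1/t$. The domain increases to the half-space $z>0$, and $tL$ becomes $L_t=-\nabla\cdot h_t\nabla$, with $h_t=Fz+O(t|{\bf x}|^2)$. Operators are extended by zero outside the magnified domain. The limit $L_*=-\nabla\cdot Fz\nabla$ has the complete set of modes \cite{AKPS}
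\begin{equation}
\sqrt{2k}\,\chi_n(2kz)\,e^{i{\bf k}\cdot{\bf x}_\parallel},\qquad\omega_n^2=Fk(2n+1),
\label{half}
\end{equation}
where $\chi_n(\zeta)$ is $e^{-\zeta/2}$ times the Laguerre polynomial of degree $n$. Smooth wave packets of these modes, with ${\bf k}$ in a compact set excluding zero, decay rapidly and span a core for $L_*$. On them $L_tg\to L_*g$. Hence bounded continuous functions of $L_t$ converge strongly to those of $L_*$.

For a smooth vector field ${\bf Z}$ of compact support in $z>0$, we have ${\cal R}_t^\dagger{\bf Z}=L_t^{-1/2}g_t$. Here $g_t=-\nabla\cdot(\sqrt{h_t}\,{\bf Z})$ has zero mean and converges in $L^1$ and $L^2$. The bound $G_t\leq Ct^{-3}$ shows that the part of $g_t$ with $L_t\leq r$ has squared norm at most $Cr^3$ for $r\geq ct$. Below $ct$ there is no nonzero eigenvalue. Summing dyadically, the part of ${\cal R}_t^\dagger{\bf Z}$ with $L_t\leq r$ has squared norm at most $Cr^2$, uniformly in $t$. Therefore ${\cal R}_t^\dagger\to{\cal R}_*^\dagger$ strongly.

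It follows that ${\cal R}_t\to{\cal R}_*$ weakly. The convergence is also strong, because $\|{\cal R}_t\|\leq1$ and ${\cal R}_*$ is an isometry. Thus $M$ converges strongly to the half-space operator with the constant matrix $f_{ab}({\bf y})$. Finally, by interior regularity, the magnified heat kernel is an $L^2$-valued function of its source point that is equicontinuous in $t$. It therefore converges in $L^2$ as well.

Dominated convergence now gives the limit of (\ref{Lap}). By the continuity theorem for Laplace transforms, $m_t$ converges vaguely to the measure with mass $dS\,d^2k\,(2\pi)^{-2}|M_{nn'}({\bf k})|^2$ at $(\omega_n^2,\omega_{n'}^2)$. We apply this to (\ref{W0}) with $t=\omega^{-2}$. The weight $\omega_i\omega_j/\Omega^4$ is singular at the origin, but by (\ref{HS}) the pairs with $\Omega\leq r\omega$ contribute at most $Cr^2\epsilon^2\omega^2$. The limit measure has no mass on the curve $\Omega=\omega$. Writing $a_n=\sqrt{2n+1}$ and integrating over $k$, we find
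\begin{equation}
{\cal C}=\frac1{16\pi}\oint\frac{dS}{F^2}\sum_{n,n'}\frac{a_na_{n'}}{(a_n+a_{n'})^6}\,\overline{|M_{nn'}|^2}.
\label{Csum}
\end{equation}

\emph{Half-space matrix elements.} Take axis 1 along ${\bf k}$, and use
\begin{equation}
\zeta\chi_n=(2n+1)\chi_n-(n+1)\chi_{n+1}-n\chi_{n-1},\qquad
2\zeta\chi_n'=(n+1)\chi_{n+1}-\chi_n-n\chi_{n-1}.
\end{equation}
Let $c_n=(n+1)/a_na_{n+1}$. Then ${\cal R}_1^\dagger{\cal R}_1$ has diagonal elements $\frac12$ and elements $-c_n/2$ between $n$ and $n+1$. Also ${\cal R}_3^\dagger{\cal R}_3=1-{\cal R}_1^\dagger{\cal R}_1$ and ${\cal R}_2=0$. The only elements of ${\cal R}_1^\dagger{\cal R}_3+{\cal R}_3^\dagger{\cal R}_1$ are $\pm ic_n$, between $n$ and $n+1$. The nonzero elements of $M$ are therefore
\begin{equation}
M_{nn}=f_{22},\qquad M_{n,n+1},\ M_{n+1,n}=c_n(f_{11}-f_{33}\pm2if_{13}).
\end{equation}
Substituting in (\ref{Csum}), with $\sum_na_n^{-4}=\pi^2/8$ and $a_{n+1}^2-a_n^2=2$, gives (\ref{C}). This completes the proof.

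For light scattering, let $q_\parallel$ and $q_\perp$ be the tangential and normal components of ${\bf q}$. Then
\begin{equation}
{\cal C}=\frac1{1024\pi}\oint\frac{dS}{F^2}\Big[\Big(\frac{3\pi^2}{64}+\frac{3b}{4}\Big)q_\parallel^4+2b\,q^2q_\perp^2\Big].
\end{equation}
In the isotropic trap, and in ordinary units, this gives
\begin{equation}
W(\omega)\simeq\frac1{256}\Big(\frac{\pi^2}{40}+\frac{16b}{15}\Big)(qa_{HO})^4\frac{\omega^2}{\omega_0^2}
\simeq1.51\times10^{-3}(qa_{HO})^4\frac{\omega^2}{\omega_0^2}.
\end{equation}
As a check, $f=r^2$ gives ${\cal C}=\pi^2/512$. The same value follows directly from (\ref{mono}), since by (\ref{spec}) about $\pi^2\omega^4/8$ modes lie below $\omega$.

The averaged spectrum thus rises linearly with $\omega$. In a uniform fluid with sound velocity $c_s$, (\ref{W0}) gives instead a flat spectrum proportional to $q^4/c_s^3$. Its local-density average involves $\int_Dh^{-3/2}$, which diverges. The weight actually comes from pairs of surface waves with nearly opposite momenta. A similar mechanism couples ocean waves to microseisms \cite{LH}, and the concentration of high modes at the surface is known from models of gas giants \cite{CdV}.

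\section{Relation to the Bogoliubov Equations}

It remains to show that (\ref{G}) is the limit of (\ref{Geps}). Fix the trap, a smooth probe $f$ with polynomially bounded derivatives, a frequency bound $\omega_{\max}$, and $\theta>0$.

\emph{For small $\epsilon$, each Bogoliubov mode with $\omega_j^\epsilon\leq\omega_{\max}$ can be matched with a normalized hydrodynamic mode $\psi_j$. Their frequencies and one-phonon amplitudes agree to $O(\epsilon^{2/3})$, and for every nonresonant pair}
\begin{equation}
|\Gamma^\epsilon_{ij}-\Gamma_{ij}|\leq C\epsilon^{1/3-\theta}.
\label{main}
\end{equation}
Within a degenerate level, the matched modes may depend on $\epsilon$. They are orthonormal up to $O(\epsilon^{2/3})$ and span the level, so the total weights of the lines converge. If nonresonance holds only in certain symmetry sectors, we use modes of definite symmetry and apply the argument to the projection of $f$ on those sectors.

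Convergence of the frequencies was studied in one dimension in Ref.~\cite{GP}. Here we need quantitative control of the modes in three dimensions, including the boundary layer of thickness $\delta=\epsilon^{2/3}$ \cite{DPS}. In this section we write $\rho=\eta^2$ for $\rho_0$, and set
\begin{equation}
D_\delta=\{h>-\delta\},\qquad\sigma=\nabla\ln\rho,\qquad\|g\|_m^m=\int\rho|g|^m .
\end{equation}
The ground state solves $\frac12\epsilon^2\nabla^2\eta=(\rho-h)\eta$. It is smooth and positive, and it is log-concave because $V$ is convex (Theorem~2.1 and Proposition~2.2 of Ref.~\cite{LSY}). Thus $\nabla\sigma\leq0$ as a matrix.

\emph{Ground state.} Comparison arguments of the usual kind \cite{IM} give
\begin{equation}
|\rho-h_+|\leq C\delta,\qquad\rho\geq c(h+2\delta)\ \text{in }D_\delta,\qquad\rho\leq C\delta e^{ch/\delta}\ \text{outside }D .
\label{gs}
\end{equation}
For the upper bounds, take $\bar\eta^2=B\delta\ln(1+e^{1+h/B\delta})$. Then $\bar\eta^2-h\geq\max(B\delta,h_-)$, while $\epsilon^2|\nabla^2\bar\eta|/\bar\eta\leq C\delta(1+h_-)/B^2$. For large $B$, $\bar\eta$ is therefore a supersolution. Suppose that $\max_{\bar D}\eta/\bar\eta>1$. The nonlinearity is increasing outside $D$, so the maximum principle makes this a global maximum. At that point $\nabla^2\eta/\eta\leq\nabla^2\bar\eta/\bar\eta$, which gives $\eta\leq\bar\eta$, a contradiction.

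For the lower bound, let $\varphi$ be the first Dirichlet eigenfunction of the ball of radius $\delta$ about ${\bf x}\in D$. At the point ${\bf y}$ where $\varphi/\eta$ is largest, the GP equation gives $\rho({\bf y})\geq h({\bf y})-\pi^2\delta/2$. Since $\varphi$ is largest at ${\bf x}$, we get $\rho({\bf x})\geq\rho({\bf y})\geq h({\bf x})-C\delta$. Where $|h|\leq C\delta$, we have $|\nabla^2\eta|\leq C\delta^{-2}\eta$. Harnack's inequality on balls of radius $\delta$ then gives $\rho\geq c\delta$ in the layer, and (\ref{gs}) follows.

On balls of radius $\epsilon/(1+|{\bf x}|)$, Harnack's inequality and interior estimates bound the derivatives of $\ln\rho$ by powers of $(1+|{\bf x}|)/\epsilon$. By (\ref{gs}), the distant region is then negligible. All the integral bounds on $\rho$ and $\sigma$ below also hold with polynomial weights.

Expanding $\int|\nabla(\eta g)|^2\geq0$ gives
\begin{equation}
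\int\rho(\rho-h)g^2\leq\frac{\epsilon^2}{2}\|\nabla g\|_2^2 .
\label{Hardy}
\end{equation}
For small fixed $\vartheta>0$, (\ref{gs}) shows that $\rho+\vartheta(\rho-h)\geq c\delta$ everywhere. Hence, for each $c'>0$,
\begin{equation}
\int\rho^2g^2+c'\epsilon^2\|\nabla g\|_2^2\geq c\delta\|g\|_2^2 .
\label{coer}
\end{equation}

Differentiating the GP equation gives $K\sigma=-\nabla V$. Multiplying by $\rho\sigma$ and integrating by parts, we find
\begin{equation}
\int|\nabla(\rho-h_+)|^2+\frac{\epsilon^2}{4}\|\nabla\sigma\|_2^2
=\nabla^2V\Big[\int\rho-2\int_D\rho+\int_Dh\Big]+2\oint\rho F\,dS\leq C\delta .
\label{energy}
\end{equation}
Also $\|\sigma\|_4^4=-\int\rho\nabla\cdot(|\sigma|^2\sigma)\leq C\|\nabla\sigma\|_2\|\sigma\|_4^2$. Therefore
\begin{equation}
\|\sigma\|_4^2+\|\nabla\sigma\|_2\leq C/\delta,\qquad\|\sigma\|_2^2\leq C\ln(1/\delta).
\label{sigma}
\end{equation}
For the last bound we use (\ref{gs}) and (\ref{energy}) inside $D$. Outside, we use the $L^4$ bound and $\int_{h<0}\rho\leq C\delta^2$.

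\emph{The linear problem.} On functions modulo constants, $L_\epsilon$ is self-adjoint for the product $\langle v,w\rangle=\int\rho\nabla v\cdot\nabla w$. Its form is
\begin{equation}
Q(w)=\int\rho^2(Aw)^2+\frac{\epsilon^2}{4}\|\nabla Aw\|_2^2 .
\end{equation}
Bochner's identity reads $\|Aw\|_2^2=\|\nabla\nabla w\|_2^2-\int\rho\,\nabla\sigma:\nabla w\nabla w$. With log-concavity and (\ref{coer}), it gives
\begin{equation}
\|\nabla\nabla w\|_2^2\leq\|Aw\|_2^2\leq CQ(w)/\delta .
\label{Boch}
\end{equation}

Let $p$ be a polynomial or a smooth function of compact support, and let $Lp=-\nabla\cdot(h\nabla p)$ on all of space. Using $K\sigma=-\nabla V$, one finds
\begin{equation}
(L_\epsilon-L)p=-(\rho-h)\nabla^2p+\frac{\epsilon^2}{4}\Big[\nabla^4p+2\sigma\cdot\nabla\nabla^2p+(2\nabla\sigma+\sigma\sigma):\nabla\nabla p\Big].
\end{equation}
Since $\rho-h=\frac18\epsilon^2(2\nabla\cdot\sigma+|\sigma|^2)$, (\ref{sigma}) gives $\|(L_\epsilon-L)p\|_2\leq C_p\delta^2$. By (\ref{Boch}),
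\begin{equation}
\Big|\int\rho\,[(L_\epsilon-L)p]\,Aw\Big|\leq C_p\,\epsilon\,Q(w)^{1/2}.
\label{resid}
\end{equation}

We next exclude spurious modes in the layer. We claim that for each $\Lambda$ there is a degree $d$ such that, for small $\epsilon$,
\begin{equation}
Q(w)\geq\Lambda\langle w,w\rangle\quad\text{whenever }w\perp{\cal P}_d ,
\label{gap}
\end{equation}
where ${\cal P}_d$ is the space of polynomials of degree at most $d$. If not, there is a sequence $w\perp{\cal P}_d$ with $\epsilon\to0$, $d\to\infty$, $\langle w,w\rangle=1$ and $Q(w)\leq\Lambda$. Choose $w$ to have zero mean on $\frac12D$. By (\ref{gs}), inequality (\ref{avg}) applies on the ellipsoid $D_\delta$. With the interior Poincar\'e inequality, it makes $w1_{D_\delta}$ precompact in $L^2$. Any limit is ${\cal E}$-orthogonal to all polynomials, so it vanishes. Thus $\int_{D_\delta}w^2\to0$.

Now apply (\ref{Hardy}) to $w$ times a cutoff that rises from 0 on $\partial D$ to 1 on $\partial D_\delta$. This gives
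\begin{equation}
\int_{h<-\delta}\rho w^2\leq C\delta^2+C\delta\int_{D_\delta}w^2=o(\delta).
\end{equation}
We split $1=\int\rho\,wAw$ at $\partial D_\delta$. The inner part tends to zero because $\int\rho^2(Aw)^2\leq\Lambda$, and the outer part does so by (\ref{Boch}). This contradiction proves (\ref{gap}).

Suppose now that $(L_\epsilon-E)v=g$, with $E$ bounded and $|\int\rho gAw'|\leq\beta Q(w')^{1/2}$ for all $w'$. Choose $\Lambda\geq2E$ and decompose $v=p+w$, with $p\in{\cal P}_d$ and $w\perp{\cal P}_d$. Write $|p|={\cal E}(p)^{1/2}$. The space ${\cal P}_d$ is invariant under $L$, and on it $\langle\cdot,\cdot\rangle={\cal E}+O(\delta)$. We test the equation first with $w$ and then with ${\cal P}_d$. Using (\ref{resid}) and (\ref{gap}), we get
\begin{equation}
Q(w)^{1/2}\leq C(\epsilon|p|+\beta),\qquad|(L-E)p|\leq C(\delta|p|+\beta).
\label{key}
\end{equation}

For a Bogoliubov mode, $\beta=0$. Since ${\cal P}_d$ is finite-dimensional, (\ref{key}) gives a normalized hydrodynamic mode $\psi_j$ with
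\begin{equation}
\psi_j^\epsilon=p+w,\qquad Q(w)\leq C\epsilon^2,\qquad|p-\psi_j|+|\omega_j^\epsilon-\omega_j|\leq C\delta .
\label{mode}
\end{equation}
The $\psi_j$ so obtained are orthonormal up to $O(\delta)$. The min-max principle with polynomial trial functions shows that no hydrodynamic mode is missed. The one-phonon amplitude is $\int f\rho s_j=\langle f,\psi_j^\epsilon\rangle/(\omega_j^\epsilon)^2=f_j+O(\delta)$.

For a nonresonant pair, put $E=(\Omega^\epsilon)^2$ and $u_\epsilon=(L_\epsilon-E)^{-1}f$. Let $u$ be a smooth, compactly supported extension of $(L-E)^{-1}f$ beyond $D$. The function $f-(L-E)u$ vanishes in $D$, so by (\ref{gs}) its norm $\|\cdot\|_2$ is at most $C\delta^2$. Hence $v=u_\epsilon-u$ satisfies (\ref{key}) with $\beta=C\epsilon$. Nonresonance gives $|p|\leq C\epsilon$, so $Q(v)\leq C\epsilon^2$. By (\ref{Boch}),
\begin{equation}
\|\nabla\nabla(u_\epsilon-u)\|_2\leq C\delta .
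\label{hess}
\end{equation}

\emph{The quadratic stress.} To use (\ref{hess}), we need $L^4$ bounds on a mode, which we denote by $\psi,s,\omega$. From (\ref{mode}), (\ref{sigma}) and (\ref{Boch}),
\begin{equation}
\|\nabla\psi\|_2\leq C,\qquad\|s\|_2^2\leq C\ln(1/\delta),\qquad\|\epsilon\nabla s\|_2^2\leq C\delta .
\label{L2}
\end{equation}
Since $\rho\geq c\delta$ in $D_\delta$, the first and second derivatives of $w$ in (\ref{mode}) are bounded in unweighted $L^2(D_\delta)$. By Sobolev's inequality, $\psi$ has bounded oscillation there. Testing $Ks=\psi$ against a fixed bump inside $D$ bounds the additive constant. Thus $\sup_{D_\delta}|\psi|\leq C$.

Let $m\geq2$ be finite. Multiplying $Ks=\psi$ by $\rho|s|^{m-2}s$ and using (\ref{coer}) gives
\begin{equation}
c_m\delta\|s\|_m^m\leq\int\rho|\psi||s|^{m-1},\qquad\int\rho^2|s|^m\leq\int\rho|\psi||s|^{m-1}.
\label{sm}
\end{equation}
In particular, $\|s\|_m\leq C\|\psi\|_m/\delta$.

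The functions $U_\pm=\psi\pm\frac12\epsilon\omega s$ obey
\begin{equation}
\tfrac12\epsilon^2AU_\pm+\rho(U_\pm-U_\mp)=\pm\epsilon\omega U_\pm .
\end{equation}
By Kato's inequality, $Y=|U_+|+|U_-|$ satisfies $\frac12\epsilon^2AY\leq\epsilon\omega Y$. Multiplying by $\rho Y^{m-1}$ and using (\ref{Hardy}) gives $\int\rho(\rho-h)Y^m\leq C\epsilon\|Y\|_m^m$. Now $\rho-h\geq\delta\gg\epsilon$ outside $D_\delta$, and $\rho-h\geq-C\delta$ inside. Hence
\begin{equation}
\|Y\|_m^m\leq C\int_{D_\delta}\rho Y^m\leq C+C\epsilon^m\|s\|_m^m\leq C+C(\epsilon/\delta)^m\|Y\|_m^m .
\end{equation}
The first inequality is obtained with the truncated multiplier $Y\min(Y,B)^{m-2}$ and $B\to\infty$, which also shows that these norms are finite. Since $\epsilon/\delta\to0$, we conclude that $\|\psi\|_m\leq C$ and $\|s\|_m\leq C/\delta$.

For a log-concave weight, one has $2t|\nabla e^{-tA}g|^2\leq e^{-tA}(g^2)$ (Theorem~4.7.2 of Ref.~\cite{BGL}). Writing $g=e^{-tA}g+\int_0^te^{-\tau A}Ag\,d\tau$ and optimizing in $t$ gives $\|\nabla g\|_m^2\leq C\|g\|_m\|Ag\|_m$. With (\ref{Bog}), this yields $\|\nabla\psi\|_m\leq C\delta^{-1/2}$ and $\|\epsilon\nabla s\|_m\leq C\delta^{-1}$.

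We interpolate between these bounds, with $m$ large, and (\ref{L2}). For $\eta s$ we also use (\ref{sm}), in the form
\begin{equation}
\|\eta s\|_4^4\leq C\int\rho^2s^4\leq C\|\psi\|_m\|s\|_{3m/(m-1)}^3 .
\end{equation}
The result, for every $\theta>0$, is
\begin{equation}
\|\nabla\psi\|_4^2+\|\epsilon\nabla s\|_4^2+\|\eta s\|_4^2\leq C\delta^{-1/2-\theta}.
\end{equation}
By (\ref{Teps}), $\|T_{ij}^\epsilon/\rho\|_2\leq C\delta^{-1/2-\theta}$.

\emph{The limit.} By the last bound and (\ref{hess}), replacing $u_\epsilon$ by $u$ in (\ref{Geps}) changes $\Gamma_{ij}^\epsilon$ by at most $C\delta^{1/2-\theta}$. The function $\nabla\nabla u$ is bounded and has compact support, so the three terms of (\ref{Teps}) can now be treated in $L^1$.

The last term is $O(\delta)$, by (\ref{L2}). The middle term equals its hydrodynamic value up to $O(\delta)$, by (\ref{mode}) and (\ref{gs}). For the first term, (\ref{mode}) and (\ref{energy}) give
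\begin{equation}
\rho s_j=(\omega_j^\epsilon)^{-2}\big[-\nabla\cdot(\rho\nabla p)+\rho Aw\big]=\psi_j1_D+O(\delta^{1/2})
\end{equation}
in unweighted $L^2$. Replacing $\Omega^\epsilon$ by $\Omega$ costs $O(\delta)$. Since $\delta^{1/2}=\epsilon^{1/3}$, this proves (\ref{main}).

\section{Concluding Remarks}

Equations~(\ref{S})--(\ref{closed}) give the leading weight of every nonresonant two-phonon line of a harmonically trapped condensate, in terms of a finite linear system. They replace the divergent expression (\ref{old}), and (\ref{main}) shows that no cutoff or boundary-layer constant is needed. At high frequency, the total weight obeys the surface law (\ref{law}).

At $T=0$ these lines are weaker than the one-phonon lines by a factor of order $\epsilon/N$. The same $\Gamma_{ij}$, however, gives the density signal at the sum frequency when two modes are driven coherently. That signal has no factor $1/N$ and should be easier to observe.

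We have not calculated the corrections to the one-phonon weights, or the splitting of resonant lines. The exponent in (\ref{main}) is probably not optimal. At finite $\epsilon$, we expect (\ref{law}) to describe the range $\hbar\omega_0\ll\hbar\omega\ll\mu^{1/3}(\hbar\omega_0)^{2/3}$, where the surface waves are longer than the thickness of the layer. We have not proved uniformity over that range.

\begin{thebibliography}{99}
\bibitem{Bragg} D. M. Stamper-Kurn {\it et al.}, Phys. Rev. Lett. {\bf 83}, 2876 (1999); J. Steinhauer, R. Ozeri, N. Katz, and N. Davidson, {\it ibid.} {\bf 88}, 120407 (2002).
\bibitem{Stringari} S. Stringari, Phys. Rev. Lett. {\bf 77}, 2360 (1996).
\bibitem{WG} W.-C. Wu and A. Griffin, Phys. Rev. A {\bf 54}, 4204 (1996).
\bibitem{FR} A. Csord\'as, R. Graham, and P. Sz\'epfalusy, Phys. Rev. A {\bf 54}, R2543 (1996); A. L. Fetter and D. Rokhsar, {\it ibid.} {\bf 57}, 1191 (1998).
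\bibitem{Zambelli} F. Zambelli, L. Pitaevskii, D. M. Stamper-Kurn, and S. Stringari, Phys. Rev. A {\bf 61}, 063608 (2000).
\bibitem{MPN} A. Miller, D. Pines, and P. Nozi\`eres, Phys. Rev. {\bf 127}, 1452 (1962).
\bibitem{uniform} J. Hofmann and W. Zwerger, arXiv:1609.06317; G. Baym {\it et al.}, arXiv:2005.08824.
\bibitem{BB} H. P. B\"uchler and G. Blatter, arXiv:cond-mat/0312526.
\bibitem{DMP} F. Dalfovo, C. Minniti, and L. P. Pitaevskii, Phys. Rev. A {\bf 56}, 4855 (1997).
\bibitem{Hech} G. Hechenblaikner, S. A. Morgan, E. Hodby, O. M. Marag\`o, and C. J. Foot, arXiv:cond-mat/0105394.
\bibitem{KM} Yu. Kagan and L. A. Maksimov, arXiv:cond-mat/0112292.
\bibitem{Lighthill} M. J. Lighthill, Proc. R. Soc. London A {\bf 211}, 564 (1952).
\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, {\it Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014).
\bibitem{AKPS} U. Al Khawaja, C. J. Pethick, and H. Smith, Phys. Rev. A {\bf 60}, 1507 (1999).
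\bibitem{LH} M. S. Longuet-Higgins, Philos. Trans. R. Soc. London A {\bf 243}, 1 (1950).
\bibitem{CdV} Y. Colin de Verdi\`ere, C. Dietze, M. V. de Hoop, and E. Tr\'elat, arXiv:2406.19734.
\bibitem{GP} C. Gallo and D. Pelinovsky, arXiv:0806.3516.
\bibitem{DPS} F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A {\bf 54}, 4213 (1996).
\bibitem{LSY} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A {\bf 61}, 043602 (2000); arXiv:math-ph/9908027.
\bibitem{IM} R. Ignat and V. Millot, J. Funct. Anal. {\bf 233}, 260 (2006).
\end{thebibliography}

\end{document}
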